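\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\title{The $\pm J$ spin glass does not fixate at zero temperature, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the zero-temperature dynamics of an Ising model with random couplings, a spin may flip whenever this does not raise the energy. A basic question is whether the system \emph{fixates}, meaning that every spin flips only finitely many times. In 2000, Nanda, Newman and Stein \cite{NNS}, and Gandolfi, Newman and Stein \cite{GNS}, answered it for all disordered models on $\Z^d$ with independent, identically distributed, integrable couplings, with one exception: the $\pm J$ spin glass in dimension $d\ge3$. We settle this case. In every dimension $d\ge 2$, for every density of antiferromagnetic bonds in $(0,1)$ and every translation-invariant initial distribution, almost surely a positive fraction of the spins flip infinitely often. It follows that a disordered model with integrable couplings fixates if and only if its coupling distribution has no atom. We also show that the spins which flip forever either percolate or form arbitrarily large cubes. The proof is based on the mechanism which governs dynamics with frozen vertices \cite{DEKNS,Mareche}, together with a surgery that produces frozen vertices out of vertices which merely fixate.
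\end{abstract}

\maketitle

\section{Introduction}

The \emph{zero-temperature stochastic Ising model} describes a magnet which has been cooled suddenly. Each vertex of $\Z^d$, or \emph{site}, carries a spin $\pm1$, and at random times it tries to lower the energy by flipping. In a disordered magnet the interactions between neighboring spins are themselves random. The standard examples are the Edwards--Anderson spin glasses, in which the interactions take both signs. The most studied of these are the Gaussian model and the $\pm J$ model.

\begin{definition}\label{def_model}
Let $\nu$ be a probability measure on $\R$ and $\mu$ a probability measure on $\{-1,+1\}^{\Z^d}$. The edges $e$ of $\Z^d$ receive independent \emph{couplings} $J_e$ with law $\nu$, and the initial configuration $\sigma_0$ has law $\mu$. Each site has a Poisson clock of rate 1, and each ring of a clock comes with a fair coin. The couplings, the initial configuration, the clocks and the coins are all independent, and $\P$ denotes their joint law. We set
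\[
h_t(x)=\sum_{y\sim x}J_{xy}\,\sigma_t(x)\sigma_t(y).
\]
When the clock at $x$ rings at time $t$, the spin at $x$ flips if $h_{t-}(x)<0$, or if $h_{t-}(x)=0$ and the coin shows heads. Otherwise it does not flip.

The model is \emph{homogeneous} if $\nu$ is a point mass and \emph{disordered} otherwise. The \emph{$\pm J$ model} is the case $\nu=\alpha\delta_{J}+(1-\alpha)\delta_{-J}$ with $J>0$ and $0<\alpha<1$. The value of $J$ plays no role, so we take $J=1$.
\end{definition}

A flip at $x$ changes the energy by $2h_{t-}(x)$, so the energy never goes up. We say that a site \emph{fixates} if it flips finitely many times, that it is a \emph{flipper} otherwise, and that it is \emph{frozen} if it never flips at all. Following \cite{GNS}, a model is of type $\mathcal F$ if almost surely all sites fixate, of type $\mathcal I$ if almost surely all sites are flippers, and of type $\mathcal M$ if both kinds of sites occur. Thus $\sigma_t$ converges almost surely exactly when the model is of type $\mathcal F$.

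Let us recall what is known when the initial spins are independent and uniform. The homogeneous model with nonzero coupling is of type $\mathcal I$ in dimension 1, by Arratia \cite{Arratia}, and in dimension 2, by Nanda, Newman and Stein \cite{NNS}. It is also proved in \cite{NNS} that the model is of type $\mathcal F$ in every dimension when $\nu$ has a finite mean and no atom. Gandolfi, Newman and Stein \cite{GNS} treated the disordered models with an atom. They showed that for $d\ge2$ all of these are of type $\mathcal M$, with the possible exception of the $\pm J$ model. Their main result is that the $\pm J$ model is also of type $\mathcal M$ when $d=2$. They left the $\pm J$ and homogeneous models in dimension $d\ge3$ as an open problem; see also the review \cite{NS2000}. The type has since been studied on other graphs, such as slabs \cite{DKNS} and planar or one-dimensional quasi-transitive graphs \cite{DSL,DeSantis}. To our knowledge, however, it has remained unknown whether the $\pm J$ model on $\Z^d$ fixates for any $d\ge3$.

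The source of the difficulty is easy to identify. If the couplings do not all have the same absolute value, a unit cube of strong bonds surrounded by weak ones can be frozen whatever happens around it. A site caught between such cubes can then be made a flipper. In the $\pm J$ model nothing of the kind exists. Every finite set has a site with at least half of its neighbors outside the set, so no local arrangement can protect itself from its surroundings.

The same obstacle is present in the homogeneous model, and it disappears if some vertices are frozen by hand. This was the setting of Damron, Eckner, Kogan, Newman and Sidoravicius \cite{DEKNS}, and of Mar\^ech\'e \cite{Mareche}, who treated the much wider class of $\mathcal U$-Ising and $\mathcal U$-voter dynamics. The key idea of these works is that frozen vertices on the rim of a suitable region protect the whole region, once it has been brought into the right state. The dynamics then splits into finite pieces which can be analyzed separately, and a site pulled in opposite directions by frozen vertices is a flipper.

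We apply this idea to the $\pm J$ model, in which no vertex is frozen by hand. The frozen vertices are supplied by the very hypothesis we want to refute: we show that if a finite set of sites fixates with positive probability, then it is frozen with positive probability (Theorem \ref{thm_persistence}). This allows us to prove that the $\pm J$ model is never of type $\mathcal F$ for $d\ge2$ (Theorem \ref{thm_flippers}), and that its flippers always form arbitrarily large clusters (Theorem \ref{thm_clusters}). The question of fixation is thereby answered for every disordered model with integrable couplings (Theorem \ref{thm_criterion}). The problem of \cite{GNS} asks for more than this. For $d\ge3$ we do not decide between types $\mathcal I$ and $\mathcal M$, and we do not settle the homogeneous model.

The results are stated in Section \ref{sec_results}, where the proofs are also sketched. Section \ref{sec_freezing} turns fixating sites into frozen sites and proves Theorem \ref{thm_persistence}. Section \ref{sec_shield} shows that the dynamics can be prescribed at will inside a frozen shell. Theorems \ref{thm_flippers} and \ref{thm_clusters} are proved in Section \ref{sec_flippers}, and Theorem \ref{thm_criterion} in Section \ref{sec_criterion}.

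\section{Notation and results}\label{sec_results}

We assume $d\ge2$ throughout. The results on the $\pm J$ model are in Subsection \ref{sub_pmJ}, and those on general couplings in Subsection \ref{sub_general}. Subsection \ref{sub_outline} describes the arguments, and Subsection \ref{sub_notation} fixes the notation.

\subsection{The $\pm J$ model}\label{sub_pmJ}

Our main result is the following. The \emph{density} of a set of sites is the limit of the proportion of $\{-n,\dots,n\}^d$ that it occupies.

\begin{theorem}\label{thm_flippers}
Consider the $\pm J$ model on $\Z^d$, with $d\ge2$ and $0<\alpha<1$.
\begin{itemize}
\item For every initial distribution $\mu$ and every site $z$, with positive probability there is a flipper within graph distance 2 of $z$.
\item If $\mu$ is translation invariant, then almost surely the flippers have positive density.
\end{itemize}
In particular, the model is not of type $\mathcal F$.
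\end{theorem}

The theorem covers the usual quench from infinite temperature, as well as biased initial spins and the all-plus initial state. It also applies to a ferromagnet with an arbitrarily small positive density of antiferromagnetic bonds.

One may ask whether the flippers could be merely isolated sites, or be confined to clusters of bounded size. The next result shows that this never happens. A \emph{cluster of flippers} is a connected component of the set of flippers.

\begin{theorem}\label{thm_clusters}
Consider the $\pm J$ model on $\Z^d$, with $d\ge2$ and $0<\alpha<1$, and let $\mu$ be translation invariant and ergodic. Exactly one of the following holds.
\begin{itemize}
\item Almost surely there is an infinite cluster of flippers.
\item Almost surely all clusters of flippers are finite and, for every $k\ge1$, a positive density of the translates of $\{1,\dots,k\}^d$ are clusters of flippers, while a positive density of them consist of frozen sites. In this case the model is of type $\mathcal M$.
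\end{itemize}
In both cases, almost surely there are arbitrarily large connected sets of flippers.
\end{theorem}

\subsection{General couplings}\label{sub_general}

The first step of our argument applies to all coupling distributions, including the homogeneous one. We will say that condition $(\mathcal H)$ holds when
\[
\begin{array}{rl}
&\text{the model is the $\pm J$ model and $\mu$ is arbitrary,}\\
\text{or}&\text{$\nu$ is arbitrary and the initial spins are i.i.d.\ with }0<\P(\sigma_0(0)=1)<1.
\end{array}
\]

\begin{theorem}\label{thm_persistence}
Assume $(\mathcal H)$ and let $W\subset\Z^d$ be finite. If with positive probability all the sites of $W$ fixate, then with positive probability all the sites of $W$ are frozen.
\end{theorem}

\begin{remark}
The probability that the origin has not flipped by time $t$ is known as the \emph{persistence} probability. It is the quantity usually measured in simulations, see \cite{NS1999}. For i.i.d.\ initial spins as in $(\mathcal H)$, Theorem \ref{thm_persistence} with $W=\{0\}$ shows that it tends to $0$ if and only if the model is of type $\mathcal I$.
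\end{remark}

Together with the results of \cite{GNS,NNS}, Theorem \ref{thm_flippers} completes the following criterion.

\begin{theorem}\label{thm_criterion}
Let $d\ge2$ and let the initial spins be independent and uniform. Assume that $\nu$ has a finite mean and is not a point mass.
\begin{itemize}
\item If $\nu$ has no atom, then almost surely all sites fixate.
\item If $\nu$ has an atom, then almost surely the flippers have positive density.
\end{itemize}
\end{theorem}

\subsection{Outline of the proofs}\label{sub_outline}

Suppose that the sites on the boundary of a finite region fixate. We would like to change the couplings inside the region so as to create a flipper. Done directly, this fails. A boundary site may flip many times before it settles, and each of these flips may rely on the interior. Once the interior has been changed, the boundary behaves differently, and so does the rest of the lattice. Since the model is not monotone, we then have no reason to believe that the boundary still fixates.

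We therefore begin by getting rid of these early flips, in Section \ref{sec_freezing}. They depend on finitely many clock rings. We delete those rings, and we include their effect in the initial configuration. Every other ring then meets exactly the same neighborhood as before, so the rest of the history is unchanged, and the boundary is now frozen. Only finitely many data have been altered, so this situation has positive probability. Such finite energy arguments are classical in percolation \cite{NSch,BK}. The point here is to apply one to the whole past of a set of flips.

A frozen boundary is much easier to preserve than a fixating one, because it is enough to make it more stable. In Section \ref{sec_shield} we change the couplings so that all the bonds of the region are satisfied, except those which touch an inner cube. The boundary stays frozen and the outside evolves as before. As in \cite{DEKNS,Mareche}, the frozen boundary protects the sites it encloses, and the inner cube becomes a finite system of our choice. In Section \ref{sec_flippers} we choose a system which never stops moving.

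\subsection{Notation}\label{sub_notation}

For $\Lambda\subset\Z^d$, we write $\partial\Lambda$ for the set of sites outside $\Lambda$ that have a neighbor in $\Lambda$, and $E(\Lambda)$ for the set of edges with at least one endpoint in $\Lambda$. A \emph{cube} is a translate of $\{1,\dots,k\}^d$ for some $k\ge1$.

The \emph{bond variable} of the edge $e=\{x,y\}$ at time $t$ is
\[
b_t(e)=J_e\,\sigma_t(x)\sigma_t(y),
\]
and $e$ is \emph{satisfied} when $b_t(e)>0$. The quantity $h_t(x)$ is the sum of the bond variables of the edges at $x$, and a flip of $x$ reverses the signs of these variables. Consequently, \emph{the times at which the sites flip depend only on $b_0$ and on the rings and coins}.

A \emph{ring} is a pair $(x,t)$ such that the clock at $x$ rings at time $t>0$. It always comes with its coin. A \emph{realization} is a triple $\omega=(J,\sigma_0,\mathcal R)$, where $\mathcal R$ is the set of rings. A ring $(y,s)$ is a \emph{predecessor} of a ring $(x,t)$ if $s<t$ and either $y=x$ or $y\sim x$. The \emph{past} of a ring is the set of rings that can be reached from it by passing repeatedly to a predecessor.

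We call $\omega$ \emph{regular} if each site has finitely many rings in every bounded time interval, no two rings are simultaneous, and every ring has a finite past. Almost every realization is regular. Indeed, the expected number of chains of $n$ successive predecessors below a given space-time point $(x,t)$ is $((2d+1)t)^n/n!$, which is summable in $n$. Regularity is preserved when rings are deleted.

A \emph{trajectory} of $\omega$ is a family of right-continuous functions $t\mapsto\sigma_t(x)$ which start from $\sigma_0$, change only at the rings of their own site, and obey the rule of Definition \ref{def_model} at every ring. A regular realization has exactly one trajectory: by induction on the size of the past, the outcome of each ring is determined by the outcomes of its predecessors. This is the usual graphical construction, see \cite{Swart}. We will use the uniqueness twice. Each time, we identify the trajectory of a modified realization by writing down a candidate and checking the rule at each ring.

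\section{From fixating sites to frozen sites: proof of Theorem \ref{thm_persistence}}\label{sec_freezing}

We first specify which changes of a realization have a finite cost.

\begin{definition}\label{def_admissible}
An \emph{admissible modification} of a realization consists of the following two operations.
\begin{itemize}
\item At finitely many sites, finitely many of the first rings are deleted.
\item In the $\pm J$ model, the signs of finitely many couplings are reversed. In the other case of $(\mathcal H)$, finitely many initial spins are reversed instead.
\end{itemize}
\end{definition}

Two successive admissible modifications form an admissible modification.

\begin{lemma}\label{lem_energy}
Assume $(\mathcal H)$. Let $\mathcal A$ and $\mathcal B$ be events with $\P(\mathcal A)>0$. If every regular realization in $\mathcal A$ has an admissible modification in $\mathcal B$, then $\P(\mathcal B)>0$.
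\end{lemma}

\begin{proof}
Consider the maps $\Theta$ of the following form. We fix a finite set of sites $F$ and positive rational numbers $(q_x)_{x\in F}$. We also fix a finite set of couplings (in the $\pm J$ model) or of initial spins (in the other case), and a value $\pm1$ for each of them. The map $\Theta$ deletes the rings at $x$ in $[0,q_x]$ for each $x\in F$, and gives the chosen variables the chosen values. There are countably many such maps. Every admissible modification of a regular realization $\omega$ equals $\Theta(\omega)$ for one of them, since there is a rational number between two consecutive rings of a site.

Given $\Theta$, let $\mathcal E_\Theta$ be the event that there is no ring in the deleted intervals and that the chosen variables already have the chosen values. It has positive probability. The data overwritten by $\Theta$ are independent of all the other data, so the law of $\Theta(\omega)$ is $\P(\,\cdot\mid\mathcal E_\Theta)$. If $\P(\mathcal B)=0$, it follows that $\P(\Theta^{-1}(\mathcal B))=0$ for every $\Theta$. Up to a null set, $\mathcal A$ is contained in the countable union of the sets $\Theta^{-1}(\mathcal B)$, so we would get $\P(\mathcal A)=0$.
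\end{proof}

The next statement is deterministic, and is the main tool of the paper.

\begin{proposition}\label{prop_freezing}
Let $\omega$ be a regular realization and let $W$ be a finite set of sites which all fixate in $\omega$. Then $\omega$ has an admissible modification in which all the sites of $W$ are frozen.
\end{proposition}

\begin{proof}
The plan is to carry out before time 0 all the updates that are needed for $W$ to reach its final state, and then to check that the remaining updates do not notice the difference.

Write $\omega=(J,\sigma_0,\mathcal R)$ and let $(\sigma_t)$ be its trajectory. Choose $T$ such that no site of $W$ flips after time $T$. Let $\mathcal P$ be the set formed by the rings at sites of $W$ in $[0,T]$, together with their pasts. By regularity $\mathcal P$ is finite, and it contains all the predecessors of its elements.

For each site $x$, let $\tau_x$ be the time of the last ring of $\mathcal P$ at $x$, with $\tau_x=0$ if there is none. An earlier ring at the same site is a predecessor, so the rings of $\mathcal P$ at $x$ are exactly the rings at $x$ in $[0,\tau_x]$. We define
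\[
\sigma'_t(x)=\sigma_{\max(t,\tau_x)}(x)\qquad\text{and}\qquad\omega'=(J,\sigma'_0,\mathcal R\setminus\mathcal P).
\]
Only finitely many $\tau_x$ are nonzero, so $\sigma_0'$ differs from $\sigma_0$ on a finite set $F$.

\begin{claim}\label{claim_trajectory}
The trajectory of $\omega'$ is $(\sigma'_t)$.
\end{claim}

\begin{proof}
The function $t\mapsto\sigma'_t(x)$ can change only at the rings at $x$ after time $\tau_x$, and these are the rings of $\omega'$ at $x$. Let $(x,t)$ be such a ring, so that $\tau_x<t$, and let $y\sim x$. We have $\tau_y\ne t$, because no two rings are simultaneous. If we had $\tau_y>t$, then $(x,t)$ would be a predecessor of the ring $(y,\tau_y)\in\mathcal P$, and hence would belong to $\mathcal P$, which it does not. Thus $\tau_y<t$.

It follows that $\sigma'_{t-}$ and $\sigma_{t-}$ agree at $x$ and at all its neighbors, and that $\sigma'_t(x)=\sigma_t(x)$. The rule of Definition \ref{def_model} holds for $\sigma$ at the ring $(x,t)$, so it holds for $\sigma'$ as well.
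\end{proof}

Let $x\in W$. The rings of $\omega'$ at $x$ occur after time $T$, so $x$ does not flip at any of them in $\sigma$, nor therefore in $\sigma'$. Hence all the sites of $W$ are frozen in $\omega'$.

In the second case of $(\mathcal H)$, the realization $\omega'$ is an admissible modification of $\omega$ and we are done. In the $\pm J$ model we must leave the initial spins unchanged. Reversing the initial spins on $F$ reverses $b_0(e)$ exactly for the edges $e$ with one endpoint in $F$ and the other outside $F$. Let $\widetilde J$ be obtained from $J$ by reversing the couplings of these finitely many edges. Then $(\widetilde J,\sigma_0,\mathcal R\setminus\mathcal P)$ is an admissible modification of $\omega$. It has the same initial bond variables and the same rings as $\omega'$, and therefore the same flips.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_persistence}]
Let $\mathcal A$ be the event that all the sites of $W$ fixate, and $\mathcal B$ the event that they are all frozen. Proposition \ref{prop_freezing} provides the hypothesis of Lemma \ref{lem_energy}.
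\end{proof}

\section{Regions protected by a frozen shell}\label{sec_shield}

In this section and the next we consider the $\pm J$ model, so that all bond variables equal $\pm1$. We show that a shell of fixating sites around a cube is enough to isolate the cube completely, and that the initial bonds of the cube can then be chosen freely.

\begin{definition}\label{def_enclosed}
A cube $\Lambda$ is \emph{enclosed} if there is a finite set $S\supset\Lambda\cup\partial\Lambda$ such that all the sites of $\partial S$ fixate. For $\beta:E(\Lambda)\to\{-1,+1\}$, we denote by $\mathcal G(\Lambda,\beta)$ the event that all the sites of $\partial\Lambda$ are frozen and $b_0(e)=\beta(e)$ for all $e\in E(\Lambda)$.
\end{definition}

The set $S$ may depend on the realization, and nothing is assumed about the behavior of the sites inside it.

\begin{proposition}\label{prop_shield}
Let $\mu$ be arbitrary and let $\Lambda$ be a cube which is enclosed with positive probability. Then $\P(\mathcal G(\Lambda,\beta))>0$ for every $\beta:E(\Lambda)\to\{-1,+1\}$.
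\end{proposition}

\begin{proof}
We first freeze the shell, and then satisfy all the bonds between the shell and the cube. This can only help the shell to stay frozen, so the change is invisible from outside.

By Lemma \ref{lem_energy}, it is enough to show that every regular realization in which $\Lambda$ is enclosed has an admissible modification in $\mathcal G(\Lambda,\beta)$. Take such a realization, and a set $S$ as in Definition \ref{def_enclosed}. By Proposition \ref{prop_freezing} with $W=\partial S$, it has an admissible modification $\omega$ in which all the sites of $\partial S$ are frozen. We write $b_t$ and $h_t$ for the quantities associated with $\omega$.

Let $\omega'$ be obtained from $\omega$ by changing the couplings in the finite set $E(S)$, in such a way that the new initial bond variables are
\[
b_0'(e)=\begin{cases}
\beta(e)&\text{if }e\in E(\Lambda),\\
+1&\text{if }e\in E(S)\setminus E(\Lambda),\\
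b_0(e)&\text{if }e\notin E(S).
\end{cases}
\]
This is again an admissible modification. Since $\partial\Lambda\subset S\setminus\Lambda$, the following claim shows that $\omega'\in\mathcal G(\Lambda,\beta)$, which proves the proposition.
\end{proof}

\begin{claim}\label{claim_shield}
In $\omega'$, the sites outside $S$ flip at the same times as in $\omega$, and the sites of $S\setminus\Lambda$ are frozen.
\end{claim}

\begin{proof}
We define a candidate trajectory for $\omega'$ as follows. The sites outside $S$ flip at the same times as in $\omega$; in particular, those of $\partial S$ never flip. The sites of $S\setminus\Lambda$ never flip. The sites of $\Lambda$ follow the rule of Definition \ref{def_model}, with the spins on $\partial\Lambda$ held fixed. This last prescription makes sense because there are finitely many rings in $\Lambda$ in any bounded time interval.

Let $b'_t$ and $h'_t$ be the quantities associated with this candidate. An edge outside $E(S)$ has the same initial bond variable as in $\omega$, and its endpoints flip at the same times. An edge of $E(S)\setminus E(\Lambda)$ has both endpoints in $(S\setminus\Lambda)\cup\partial S$, so neither of them flips. Hence, for all $t\ge0$,
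\begin{equation}\label{eq_bonds}
b'_t(e)=b_t(e)\quad\text{if }e\notin E(S),\qquad\qquad b'_t(e)=+1\quad\text{if }e\in E(S)\setminus E(\Lambda).
\end{equation}
We now check the rule at a ring $(x,t)$, according to the position of $x$.

\emph{Case $x\notin S\cup\partial S$.} No edge at $x$ belongs to $E(S)$, so $h'_{t-}(x)=h_{t-}(x)$ by \eqref{eq_bonds}. The rule prescribes the same outcome as in $\omega$, which is the outcome in the candidate.

\emph{Case $x\in\partial S$.} No edge at $x$ belongs to $E(\Lambda)$, because $\Lambda\cup\partial\Lambda\subset S$. By \eqref{eq_bonds}, every edge $e$ at $x$ satisfies $b'_{t-}(e)\ge b_{t-}(e)$, and so $h'_{t-}(x)\ge h_{t-}(x)$. Since $x$ is frozen in $\omega$, either $h_{t-}(x)>0$, or $h_{t-}(x)=0$ and the coin shows tails. In both situations the rule prescribes no flip in the candidate either.

\emph{Case $x\in S\setminus\Lambda$.} A site outside a cube has at most one neighbor in that cube. By \eqref{eq_bonds}, at least $2d-1$ edges at $x$ are satisfied, so $h'_{t-}(x)\ge2d-2>0$. The rule prescribes no flip.

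\emph{Case $x\in\Lambda$.} The rule holds by construction.

The candidate is therefore a trajectory of $\omega'$, and we conclude by uniqueness.
\end{proof}

\section{Flippers: proof of Theorems \ref{thm_flippers} and \ref{thm_clusters}}\label{sec_flippers}

It remains to choose the bonds of the cube. We use a ferromagnet whose boundary condition forces an interface through the cube. For a cube of side 1, this is simply a site with $d$ satisfied and $d$ unsatisfied bonds.

\begin{lemma}\label{lem_cube}
Let $\Lambda$ be a cube. There are functions $\beta^{\mathrm{flip}}$ and $\beta^{\mathrm{fix}}$ from $E(\Lambda)$ to $\{-1,+1\}$ with the following properties. Almost surely on $\mathcal G(\Lambda,\beta^{\mathrm{flip}})$, the cube $\Lambda$ is a cluster of flippers. Almost surely on $\mathcal G(\Lambda,\beta^{\mathrm{fix}})$, all the sites of $\Lambda$ are frozen.
\end{lemma}

\begin{proof}
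We take $\beta^{\mathrm{fix}}\equiv+1$. On $\mathcal G(\Lambda,\beta^{\mathrm{fix}})$, the first site $x\in\Lambda$ to flip would do so while $h(x)=2d$, which is impossible.

To define $\beta^{\mathrm{flip}}$, we may assume that $\Lambda=\{1,\dots,k\}^d$. Let $\zeta_0$ be the configuration on $\Lambda\cup\partial\Lambda$ which equals $+1$ at the sites of $\partial\Lambda$ with a coordinate equal to 0, and $-1$ everywhere else. We set $\beta^{\mathrm{flip}}(\{x,y\})=\zeta_0(x)\zeta_0(y)$.

Let $(\zeta_t)$ be the dynamics in $\Lambda$ with all couplings equal to $+1$ and with the spins on $\partial\Lambda$ held fixed, started from $\zeta_0$ and driven by the rings and coins in $\Lambda$. On $\mathcal G(\Lambda,\beta^{\mathrm{flip}})$, the processes $\zeta$ and $\sigma$ have the same initial bond variables on $E(\Lambda)$, and neither of them flips on $\partial\Lambda$. They therefore have the same flips in $\Lambda$. It is thus enough to show that, almost surely, every site of $\Lambda$ flips infinitely often in $\zeta$.

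Order $\Lambda$ coordinatewise, and let $D_t=\{x\in\Lambda:\zeta_t(x)=+1\}$, so that $D_0=\emptyset$. Suppose that $D_t$ is a down-set, and let $e_1,\dots,e_d$ be the coordinate vectors.
\begin{itemize}
\item If $x\in D_t$, its $d$ neighbors $x-e_i$ all have spin $+1$. Hence $h_t(x)\ge0$, with equality if and only if all the $x+e_i$ have spin $-1$, that is, if and only if $x$ is maximal in $D_t$.
\item If $x\in\Lambda\setminus D_t$, its $d$ neighbors $x+e_i$ all have spin $-1$. Hence $h_t(x)\ge0$, with equality if and only if $x$ is minimal in $\Lambda\setminus D_t$.
\end{itemize}
So $(D_t)$ is a Markov chain on the down-sets of $\Lambda$. Each maximal element is removed at rate $1/2$, and each minimal element of the complement is added at rate $1/2$. This chain is finite. It is irreducible, since any down-set can be emptied one maximal element at a time, and these moves can be reversed. Almost surely it visits both $\emptyset$ and $\Lambda$ at arbitrarily large times, so every site of $\Lambda$ flips infinitely often.

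Finally, $\Lambda$ is connected and $\partial\Lambda$ is frozen, so $\Lambda$ is a cluster of flippers.
\end{proof}

When $\mu$ is translation invariant and ergodic, so is $\P$, because the couplings and the clocks form an i.i.d.\ field independent of $\sigma_0$. The ergodic theorem then shows that, for any event of positive probability, the translates of it which occur have positive density almost surely.

\begin{proof}[Proof of Theorem \ref{thm_flippers}]
Let $z\in\Z^d$, $\Lambda=\{z\}$ and $S=\Lambda\cup\partial\Lambda$. Then $\partial S$ is the set of sites at graph distance 2 from $z$. If almost surely some site of $\partial S$ is a flipper, the first assertion holds. Otherwise $\Lambda$ is enclosed with positive probability. Proposition \ref{prop_shield} and Lemma \ref{lem_cube} then show that $z$ itself is a flipper with positive probability, and the first assertion holds again.

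Suppose now that $\mu$ is translation invariant and ergodic. By the first assertion some site is a flipper with positive probability, hence the flippers almost surely have positive density. A general translation-invariant $\mu$ is a mixture of ergodic ones, so the same conclusion holds for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_clusters}]
By ergodicity, the existence of an infinite cluster of flippers has probability 0 or 1. Assume that it has probability 0. Let $\Lambda$ be a cube and set $\Lambda^+=\Lambda\cup\partial\Lambda$. Let $S$ be the union of $\Lambda^+$ and of the clusters of flippers that meet $\partial\Lambda^+$. Almost surely $S$ is finite.

Let $y\in\partial S$. Then $y$ either belongs to $\partial\Lambda^+$ or is adjacent to one of these clusters. In both cases, if $y$ were a flipper it would belong to $S$. So all the sites of $\partial S$ fixate, and $\Lambda$ is almost surely enclosed.

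By Proposition \ref{prop_shield} and Lemma \ref{lem_cube}, $\Lambda$ is a cluster of flippers with positive probability, and it consists of frozen sites with positive probability. The statements about densities follow from the ergodic theorem.
\end{proof}

\begin{remark}
The first assertion of Theorem \ref{thm_flippers} holds on any graph of bounded degree, provided $z$ has even degree and all its neighbors have degree at least 3. Section \ref{sec_freezing} applies without change. In Section \ref{sec_shield} one takes $\Lambda=\{z\}$ and $S=\Lambda\cup\partial\Lambda$, and the bound $2d-2$ in the third case of Claim \ref{claim_shield} becomes $\deg(x)-2$. One then chooses $\beta$ equal to $+1$ on exactly half of the edges at $z$.
\end{remark}

\section{General couplings: proof of Theorem \ref{thm_criterion}}\label{sec_criterion}

There are three cases. The first two are known, and the third is Theorem \ref{thm_flippers}.

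\subsection{First case: $\nu$ has no atom}
Nanda, Newman and Stein \cite{NNS} proved that if the couplings are i.i.d.\ with finite mean and the initial spins are independent and uniform, then almost surely each site has only finitely many flips which strictly lower the energy. When $\nu$ has no atom, almost surely no sum of the form $\sum_{y\sim x}\pm J_{xy}$ vanishes. Every flip then lowers the energy strictly, and all sites fixate.

\subsection{Second case: $\nu$ has an atom and $|J_e|$ is not almost surely constant}
This case is due to Gandolfi, Newman and Stein \cite{GNS}. We include a short construction for completeness.

Let $a$ be an atom. By ergodicity, it is enough to show that the origin is a flipper with positive probability. If $a=0$, this happens when all the couplings at the origin vanish. Assume $a\ne0$. There are sets $I_{\mathrm s}$ and $I_{\mathrm w}$ of positive $\nu$-measure such that the elements of $I_{\mathrm s}$ all have the same sign, and
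\[
|u|>|v|\quad\text{and}\quad|u|\ge|a|\qquad\text{for all }u\in I_{\mathrm s},\ v\in I_{\mathrm w}.
\]
Indeed, if $\P(|J_e|>|a|)>0$, take $I_{\mathrm w}=\{a\}$ and let $I_{\mathrm s}$ be one of $(|a|,\infty)$ and $(-\infty,-|a|)$. Otherwise take $I_{\mathrm s}=\{a\}$ and $I_{\mathrm w}=(-|a|,|a|)$.

For $1\le i\le d$ and $s=\pm1$, consider the cube of side 2
\[
Q_{i,s}=\{x\in\Z^d:\ x_i\in\{s,2s\},\ \ x_j\in\{0,s\}\text{ for }j>i,\ \ x_j\in\{0,-s\}\text{ for }j<i\}.
\]
It contains $se_i$ and does not contain the origin. These $2d$ cubes are disjoint. This is clear for $Q_{i,1}$ and $Q_{i,-1}$. If $i<j$, a common point of $Q_{i,s}$ and $Q_{j,t}$ would force $s=t$ through its $j$-th coordinate, and $s=-t$ through its $i$-th coordinate.

With positive probability, all of the following hold:
\begin{itemize}
\item the edges inside each cube have couplings in $I_{\mathrm s}$ and are initially satisfied;
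\item the edges at the origin have coupling $a$, and exactly $d$ of them are initially satisfied;
\item all the other edges touching the cubes have couplings in $I_{\mathrm w}$.
\end{itemize}
The conditions on the initial spins are compatible, because each cube is bipartite and its spins can be reversed all together.

On this event, as long as no site of a given cube has flipped, each of its sites has $d$ satisfied edges with couplings in $I_{\mathrm s}$. Its $d$ other edges are no stronger than these, and at least one of them is strictly weaker since $d\ge2$. So the cubes are frozen. It follows that $h_t(0)=0$ for all $t$, and the origin is almost surely a flipper.

\subsection{Third case: $|J_e|$ is almost surely constant}
Since $\nu$ is not a point mass, the constant is positive and both signs have positive probability. This is the $\pm J$ model, and Theorem \ref{thm_flippers} shows that the flippers almost surely have positive density. The proof of Theorem \ref{thm_criterion} is complete.

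\begin{remark}
Two parts of the problem raised in \cite{GNS} are not reached by our method. First, Proposition \ref{prop_shield} needs some sites to fixate, so it cannot rule out that the $\pm J$ model is of type $\mathcal I$ for some $d\ge3$. By Theorem \ref{thm_clusters}, it would be enough to show that the flippers do not percolate. Second, Theorem \ref{thm_persistence} holds for the homogeneous model, but the proof of Proposition \ref{prop_shield} does not. There the initial bond variables have a positive product around every square of the lattice, so in general one cannot satisfy all the bonds inside a frozen shell.
\end{remark}

\end{document}
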